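# Multiobjective minimum cuts of hypergraphs and symmetric submodular functions in deterministic polynomial time

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a hypergraph with $k$ cost functions and $k$ budgets, is there a cut that meets every budget? For hypergraphs of unbounded rank, polynomial-time solvability was open even for $k=2$. The best known exact algorithms, due to Chandrasekaran, Chekuri and Zhu (2026), are randomized and quasi-polynomial.

We give a deterministic algorithm that is strongly polynomial for every fixed $k$. It computes the whole Pareto front, and it works for any $k$ symmetric submodular functions on $n$ elements, using $n^{O(k)}$ operations and oracle calls. We deduce polynomial bounds on the numbers of Pareto-optimal and parametric minimum cuts in hypergraphs, and a PTAS for hypergraph connectivity interdiction. The proof uncrosses minimum terminal cuts, as Chandrasekaran and Chekuri also did for hypergraph $k$-cut.

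## 1. Introduction

Let $H=(V,E)$ be a hypergraph with $n\ge2$ vertices, $m$ hyperedges and costs $c_1,\dots,c_k:E\to\mathbb Z_{\ge0}$. For $\emptyset\ne U\subsetneq V$, the *cut* $\delta(U)$ is the set of hyperedges that meet both $U$ and $V\setminus U$. The *budgeted cut problem* asks for a cut with $c_i(\delta(U))\le b_i$ for all $i$. The *min-max cut problem* asks to minimize $\max_i c_i(\delta(U))$.

Each function $f(U)=c_i(\delta(U))$ is *symmetric* and *submodular*:
$$f(X)=f(V\setminus X),\qquad f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y).$$
Our main theorem uses only these two properties.

### 1.1 Previous results

**Graphs.** Armon and Zwick [3] solved both problems in $n^{O(k)}$ time and proved strong NP-hardness when $k$ is part of the input. If the cut must separate two given vertices, the problem is NP-hard already for $k=2$ [15].

**Bounded rank.** Following [1, 2, 12], Beideman, Chandrasekaran and Xu [4] showed that a hypergraph of rank $r$ has $O(r2^{rk}n^{3k-1})$ Pareto-optimal cuts. For unbounded rank, they asked whether the budgeted problem is solvable in polynomial time, even for $k=2$. They also listed five counting questions as open [4, Table 1]. One obstacle is that such hypergraphs can have exponentially many near-minimum cuts.

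**Unbounded rank.** Chandrasekaran, Chekuri and Zhu [6] gave a randomized algorithm with expected time $m^{O(k\log n)}$. They also gave a randomized PTAS that may exceed the budgets by a factor $1+\varepsilon$, and a quasi-polynomial approximation scheme for connectivity interdiction. They left open both polynomial-time solvability for $k=2$ and a PTAS or FPTAS for interdiction.

**Symmetric submodular functions.** A single function can be minimized in polynomial time over the nonempty proper subsets [16], and more generally over the nonempty members of a downward-closed family [9]. I know of no earlier subexponential algorithm for two general symmetric submodular functions.

### 1.2 New results

Let $f_1,\dots,f_k:2^V\to\mathbb R$ and write $\mathbf f=(f_1,\dots,f_k)$. Vectors are compared coordinatewise.

**Definition.** A nonempty set $U\subseteq V$ is *extreme* if no nonempty $X\subsetneq U$ satisfies $\mathbf f(X)\le\mathbf f(U)$.

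For one symmetric submodular function these are the classical extreme sets, which form a laminar family (see [13]).

**Theorem 1.** Let $f_1,\dots,f_k$ be symmetric submodular functions on $n\ge2$ elements, given by value oracles. There are at most $n^{O(k)}$ extreme sets. A deterministic algorithm lists them with $n^{O(k)}$ oracle calls and arithmetic operations. For fixed $k$ it is strongly polynomial.

**Corollary 2.** Let $\mathcal I\subseteq2^V$ be a downward-closed family given by a membership oracle, for example the family of all proper subsets. Within the same bound one can compute all minimal vectors of
$$\{\mathbf f(U):\emptyset\ne U\in\mathcal I\},$$
together with a set attaining each. In particular, for fixed $k$, the budgeted and min-max cut problems in arbitrary hypergraphs are solvable in deterministic strongly polynomial time.

The next corollary answers the five counting questions of [4]. A cut is *Pareto-optimal* if its cost vector is minimal among the cost vectors of all cuts.

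**Corollary 3.** The following bounds hold in hypergraphs of arbitrary rank.

1. If $c_1+\dots+c_k$ is positive on every hyperedge, there are at most $n^{O(k)}$ Pareto-optimal cuts. These include all parametric minimum cuts, meaning the minimizers of positive combinations of the costs.
2. If $c_k$ is positive on every hyperedge, at most $n^{O(k)}$ cuts minimize $c_k$ subject to budgets on $c_1,\dots,c_{k-1}$. This count is over all choices of budgets together.
3. For a single positive cost function, at most $n^{O(1)}$ cuts $\delta(U)$ are optimal subject to upper bounds on nonnegative vertex weights of $U$. This count is over all choices of weights and bounds together.

Some positivity assumption is necessary. A complete graph of cost $0$ together with the hyperedge $V$ of cost $1$ has $2^{n-1}-1$ distinct minimum cuts.

In *connectivity interdiction*, each hyperedge has a nonnegative capacity and a nonnegative removal cost. The task is to remove hyperedges within a budget so that the minimum cut capacity becomes as small as possible.

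**Corollary 4.** Hypergraph connectivity interdiction has a deterministic PTAS that respects the budget exactly. With unit removal costs it is solvable in deterministic polynomial time.

An exponent linear in $k$ is necessary in Theorem 1 (Section 7). The constant in our exponent is in the thousands and has not been optimized. We do not obtain an FPTAS for interdiction.

### 1.3 The method

Chandrasekaran and Chekuri [5] replaced random contraction by minimum $(S,T)$-terminal cuts. Their key argument takes a family of minimum terminal cuts, each with a private terminal, and uncrosses them one at a time. Minimality ensures that no step increases the cost, and optimality of the target cut then bounds the size of the family. They conclude that a constant number of terminals determines the target.

With two objectives that conclusion fails, even if we may choose any nonnegative combination of the objectives. Let $V=P\sqcup Q$ with $|P|=|Q|=h\ge2$.

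- Objective 1 gives cost $2$ to each hyperedge $Q\cup\{u\}$ with $u\in P$, and cost $1$ to the hyperedge $Q$.
- Objective 2 is defined in the same way with $P$ and $Q$ exchanged.

All other costs are zero. The bipartition $(P,Q)$ has cost vector $(2h,2h)$. Every other bipartition splits $P$ or $Q$ and costs $2h+1$ in some objective, so $(P,Q)$ is the unique min-max optimum.

However, moving any one vertex from $P$ to $Q$ changes the costs by $(-2,+1)$, and moving one the other way changes them by $(+1,-2)$. So if $(P,Q)$ is a minimum $(S,T)$-cut for a nonzero nonnegative combination of the objectives, then $S=P$ or $T=Q$.

We also uncross minimum terminal cuts, but draw a different conclusion. We uncross the target with the terminal cuts of a Gomory–Hu tree and record how much each step *gains*. The total gain is bounded. This yields linearly many pairs of elements, of which the target separates only $O(k)$. After $2^{O(k)}$ guesses we can shrink the ground set by a constant factor without destroying the target, and $O(\log n)$ such rounds suffice.

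## 2. Preliminaries

We write $f(v)$ for $f(\{v\})$. A set *separates* two elements if it contains exactly one of them. For disjoint $S,T\subseteq V$, the minimum terminal cut value is
$$\lambda(S,T)=\min\{f(X):S\subseteq X\subseteq V\setminus T\}.$$

We use two known results.

**Fact A** [11]. A submodular function given by a value oracle can be minimized in deterministic strongly polynomial time. In particular, $\lambda(S,T)$ can be computed in this time.

**Fact B** ([10]; see [8, 16] for symmetric submodular functions). Every symmetric submodular function $f$ on $V$ has a *Gomory–Hu tree*. This is a tree $\mathcal T$ on $V$ such that, for each edge $uv$, either component $X$ of $\mathcal T-uv$ satisfies $f(X)=\lambda(\{u\},\{v\})$. It can be computed with $|V|-1$ submodular minimizations.

Root such a tree at an element $r$. For $v\ne r$, let $p(v)$ be the parent of $v$, let $\mathrm{ch}(v)$ be its set of children, and let $D_v$ consist of $v$ and all its descendants. Put
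$$\kappa_v=f(D_v)=\lambda(\{v\},\{p(v)\}).$$
For $U\subseteq V$, let $J_v(U)$ be the set of children of $v$ that $U$ separates from $v$.

## 3. Uncrossing with a recorded gain

By definition, a set that separates $s$ from $p(s)$ has value at least $\kappa_s$. The next lemma shows that the set also pays, additively, for tree edges that it separates in other branches. We write $x(J)=\sum_{u\in J}x_u$.

**Lemma 5.** Let $\mathcal T$ be a Gomory–Hu tree of a symmetric submodular function $f$, rooted at $r$. In strongly polynomial time one can assign a number $x_u\ge0$ to each child $u$ of each element $v\ne r$, so that the following hold.

**(a)** For every $v\ne r$, we have $x(\mathrm{ch}(v))=f(v)-\kappa_v$.

**(b)** Let $B$ be a union of components of $\mathcal T-r$, and let $s\notin B\cup\{r\}$. Every set $U$ that separates $s$ from $p(s)$ satisfies
$$\sum_{v\in B}x(J_v(U))\le f(U)-\kappa_s .$$

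*Proof.* **The weights.** Fix $v\ne r$. For $J\subseteq\mathrm{ch}(v)$ define
$$\rho(J)=\lambda\Big(\{v\},\ (V\setminus D_v)\cup\bigcup_{u\in J}D_u\Big)-\kappa_v .$$
This function has four properties.

- $\rho(\emptyset)=0$, because $D_v$ is feasible and every feasible set separates $v$ from $p(v)$.
- $\rho(\mathrm{ch}(v))=f(v)-\kappa_v$, because $\{v\}$ is then the only feasible set.
- $\rho$ is nondecreasing, because enlarging $J$ only removes feasible sets.
- $\rho$ is submodular. If $X$ and $X'$ are minimizers for $J$ and $J'$, then $X\cap X'$ is feasible for $J\cup J'$ and $X\cup X'$ is feasible for $J\cap J'$. Now apply submodularity of $f$.

List the children as $u_1,\dots,u_d$ and take Edmonds' greedy vector [7]:
$$x_{u_j}=\rho(\{u_1,\dots,u_j\})-\rho(\{u_1,\dots,u_{j-1}\})\ge0 .$$
These numbers are computable by Fact A, and they satisfy (a).

For $u_j\in J$, submodularity of $\rho$ gives
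$$x_{u_j}\le\rho(J\cap\{u_1,\dots,u_j\})-\rho(J\cap\{u_1,\dots,u_{j-1}\}).$$
Summing gives $x(J)\le\rho(J)$. The set $D_v\setminus\bigcup_{u\in J}D_u$ is feasible in the definition of $\rho(J)$, so
$$f\Big(D_v\setminus\bigcup_{u\in J}D_u\Big)\ge\kappa_v+x(J)\qquad\text{for all }J\subseteq\mathrm{ch}(v).\tag{1}$$

**The uncrossing.** Start with $Y=U$. Process the elements of $B$ in an order that puts children before parents. To process $v$, move all of $D_v$ to the side of $v$. That is, replace $Y$ by $Y\cup D_v$ if $v\in Y$, and by $Y\setminus D_v$ otherwise.

An element can change sides only when one of its proper ancestors is processed. So just before $v$ is processed, $v$ and its children are still on their original sides. Also, for each child $u$, the whole set $D_u$ is on the side of $u$.

At that moment let $Y'$ be whichever of $Y$ and $V\setminus Y$ contains $v$. By the preceding paragraph,
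$$Y'\cap D_v=D_v\setminus\bigcup_{u\in J_v(U)}D_u .$$
Submodularity, symmetry and (1) give
$$f(Y'\cup D_v)\le f(Y')+f(D_v)-f(Y'\cap D_v)\le f(Y)-x(J_v(U)).$$
The new set $Y$ is $Y'\cup D_v$ or its complement. Hence this step decreases $f(Y)$ by at least $x(J_v(U))$.

Only elements of $B$ ever move, and neither $s$ nor $p(s)$ lies in $B$. So the final set still separates $s$ from $p(s)$ and has value at least $\kappa_s$. Adding up the decreases proves (b). ∎

## 4. Partners for one objective

In this section and the next, the ground set $V$ has $N$ elements.

A *scheme* consists of a set $A\subseteq V$ of *active* elements and, for each $v\in A$, a probability distribution $\pi_v$ on $V\setminus\{v\}$. The elements in the support of $\pi_v$ are the *partners* of $v$. The *size* of the scheme is $\sum_{v\in A}|\operatorname{supp}\pi_v|$. The *loss* of a set $U$ in the scheme is
$$\sum_{v\in A}\pi_v\big(\{u:U\text{ separates }u\text{ from }v\}\big).$$
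The distributions serve only as weights; the algorithm never samples from them.

**Lemma 6.** Let $f$ be symmetric submodular, let $W\subseteq V$ have at least four elements, and put $\theta=\min_{v\in W}f(v)$. In strongly polynomial time one can compute two schemes such that:

- each has size at most $N$;
- each has at least $|W|/8$ active elements, all in $W$;
- every set $U$ with $f(U)<\theta$ has loss at most $1$ in at least one of them.

*Proof.* Let $w=|W|$ and compute a Gomory–Hu tree $\mathcal T$. Root it at a weighted centroid $r$, so that every component of $\mathcal T-r$ contains at most $w/2$ elements of $W$.

We split the components into two groups, with unions $B_1$ and $B_2$. If some component contains at least $w/4$ elements of $W$, let it be $B_1$. Otherwise, add components to $B_1$ until the count first reaches $w/4$. In both cases $w/4\le|W\cap B_1|\le w/2$. Consequently $|W\cap B_2|\ge w/2-1\ge w/4$.

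For $j=1,2$, let $a_j$ be a median of the values $\kappa_v$ with $v\in W\cap B_j$. Exchange the two groups if necessary so that $a_1\ge a_2$. Put $a=a_1$ and
$$A_1=\{v\in W\cap B_1:\kappa_v\ge a\},\qquad A_2=\{v\in W\cap B_2:\kappa_v\le a\}.$$
Both sets have at least $w/8$ elements.

**First scheme.** The active set is $A_1$, and the only partner of $v$ is $p(v)$.

If $\theta\le a$, then no set of value below $\theta$ separates an element of $A_1$ from its parent. In this case we output the first scheme twice. Assume from now on that $\theta>a$.

**Second scheme.** The active set is $A_2$. For $v\in A_2$ we have $f(v)-\kappa_v\ge\theta-a>0$. Using the weights of Lemma 5, put
$$\pi_v(u)=\frac{x_u}{f(v)-\kappa_v}\qquad(u\in\mathrm{ch}(v)).$$
This is a probability distribution by Lemma 5(a). Each scheme uses each tree edge at most once, so each has size at most $N$.

Now let $f(U)<\theta$. If $U$ separates no element of $A_1$ from its parent, its loss in the first scheme is $0$.

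Otherwise $U$ separates some $s\in A_1$ from $p(s)$, and $\kappa_s\ge a$. By Lemma 5(b) with $B=B_2$, the loss of $U$ in the second scheme is
$$\sum_{v\in A_2}\frac{x(J_v(U))}{f(v)-\kappa_v}\le\frac{f(U)-\kappa_s}{\theta-a}\le\frac{f(U)-a}{\theta-a}<1 .\qquad∎$$

## 5. Shrinking the ground set

We now combine the $k$ objectives. Classifying elements by an objective in which their singleton is too expensive is an idea of Aissi, Mahjoub and Ravi [2]. Here the target's cost vector is unknown, so we guess the classes approximately.

**Lemma 7.** Let $N\ge128k$. One can compute at most $2^{5k}$ schemes, each with at least $N/16$ active elements and size at most $2kN$, such that every extreme set $U$ with $|U|\ge2$ has loss at most $k$ in one of them.

*Proof.* Put $h=\lfloor N/(2k)\rfloor$. Then $h\ge64$ and $h\ge N/(3k)$.

**Construction.** Enumerate the vectors $(q_1,\dots,q_k)$ of nonnegative integers with sum at most $3k$. There are $\binom{4k}{k}\le2^{4k}$ of them. For each vector, put $R_0=V$ and do the following for $i=1,\dots,k$.

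1. Sort $R_{i-1}$ by nonincreasing $f_i(v)$, breaking ties by a fixed order.
2. Let $W_i$ be the first $q_ih$ elements. If there are too few elements, abandon this vector.
3. Obtain $R_i$ from $R_{i-1}$ by deleting $W_i$ and the next $h-1$ elements, or all remaining elements if fewer are left.

Put $Z=R_k$. The sets $W_1,\dots,W_k,Z$ are disjoint, and
$$\sum_i|W_i|+|Z|\ge N-k(h-1)\ge N/2+1.\tag{2}$$

For each nonempty $W_i$, choose one of the two schemes that Lemma 6 gives for $f_i$ and $W_i$. There are at most $2^k$ combinations. For each combination, take the union of the chosen schemes; their active sets are disjoint. If $|Z|\ge2$, also make every element of $Z$ active, with some other element of $Z$ as its only partner.

The resulting scheme has size at most $(k+1)N\le2kN$. By (2), its number of active elements is at least
$$\tfrac18\sum_i|W_i|+\max(|Z|-1,0)\ge N/16 .$$

**Correctness.** Let $U$ be extreme with $|U|\ge2$. We choose $q_1,\dots,q_k$ in turn. The elements $v\in R_{i-1}$ with $f_i(v)>f_i(U)$ form a prefix of the sorted list. Let $\ell_i$ be the length of this prefix and take $q_i=\lfloor\ell_i/h\rfloor$.

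The sets $W_i$ are disjoint, so $\sum_iq_i\le N/h\le3k$. Thus this vector is enumerated, and it is not abandoned. Since $q_ih\le\ell_i\le q_ih+h-1$, we have
$$f_i(v)>f_i(U)\ \text{ for }v\in W_i,\qquad f_i(v)\le f_i(U)\ \text{ for }v\in R_i .$$

By the first inequality and Lemma 6, each nonempty $W_i$ has a scheme in which $U$ has loss at most $1$.

By the second inequality, every $z\in Z$ satisfies $\mathbf f(z)\le\mathbf f(U)$. Since $U$ is extreme and is not a singleton, $z\notin U$. So $Z$ is disjoint from $U$ and contributes no loss. The total loss is at most $k$. ∎

The schemes are sparse: many active elements have only $O(k)$ partners. This lets us round them deterministically, with a number of outcomes that does not depend on $N$.

**Lemma 8.** Let $N\ge128k$, and consider a scheme with at least $N/16$ active elements and size at most $2kN$. One can compute at most $2^{10k}$ partitions of $V$, each with at most $\frac{255}{256}N$ blocks, such that every set of loss at most $k$ is a union of blocks of one of them.

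*Proof.* Put $M=64k$. At most $2kN/M=N/32$ active elements have more than $M$ partners. So at least $N/32$ have at most $M$ partners. From these choose $4k$ disjoint *groups*, each of size
$$g=\lfloor N/(128k)\rfloor\ge N/(256k).$$

For each $v$ in a group, write down $\lfloor2M\pi_v(u)\rfloor$ copies of each partner $u$. This gives at least $2M-M=M$ entries. Keep the first $M$ and call them $y_1(v),\dots,y_M(v)$.

For every $j\in\{1,\dots,M\}$ and every choice of $2k$ groups, form the graph on $V$ with an edge $\{v,y_j(v)\}$ for each $v$ in a chosen group. Output its partition into connected components. The number of partitions is at most $64k\binom{4k}{2k}\le2^{10k}$.

Each such graph has at least $2kg\ge N/128$ non-isolated vertices. These lie in components of size at least two. So the graph has at most $N-N/256$ components.

Let $U$ have loss at most $k$. Each partner $u$ occurs at most $2M\pi_v(u)$ times in the list of $v$. Hence
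$$\sum_{j=1}^M\big|\{v\text{ in a group}:U\text{ separates }v\text{ from }y_j(v)\}\big|\le2Mk .$$
For some $j$, therefore, at most $2k$ elements $v$ are separated from $y_j(v)$. At least $2k$ of the $4k$ groups contain none of these elements. For this $j$ and $2k$ such groups, $U$ separates no edge of the graph. So $U$ is a union of components. ∎

Lemmas 7 and 8 use $2^{O(k)}N^{O(1)}$ operations and oracle calls. Each floor $\lfloor2M\pi_v(u)\rfloor$ can be found with at most $2M$ comparisons, so the procedures are strongly polynomial for fixed $k$.

### Proof of Theorem 1

For a partition $\mathcal P$ of the original ground set, define functions on the ground set $\mathcal P$ by
$$f_i^{\mathcal P}(\mathcal X)=f_i\Big(\bigcup_{X\in\mathcal X}X\Big).$$
These are symmetric and submodular. Starting from the partition into singletons, run the following procedure.

> **Search**$(\mathcal P)$
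>
> 1. If $|\mathcal P|<128k$, record every nonempty union of blocks and return.
> 2. Record every block of $\mathcal P$.
> 3. Apply Lemma 7 to $f_1^{\mathcal P},\dots,f_k^{\mathcal P}$, and apply Lemma 8 to each resulting scheme. This gives at most $2^{15k}$ coarsenings of $\mathcal P$.
> 4. Call Search on each coarsening.

**Every extreme set is recorded.** We show by induction on $|\mathcal P|$ that Search$(\mathcal P)$ records every extreme set $U$ that is a union of blocks of $\mathcal P$. This is immediate if step 1 applies or if $U$ is a single block.

Otherwise $U$ consists of at least two blocks. These blocks form an extreme set for $\mathbf f^{\mathcal P}$, because the union of any nonempty proper subcollection is a nonempty proper subset of $U$. By Lemmas 7 and 8, $U$ is a union of blocks of one of the coarsenings. The induction hypothesis applies to that call.

**Running time.** Each recursive call multiplies the number of blocks by at most $255/256$. So the depth is at most $\lceil256\ln n\rceil$, and the number of calls is at most
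$$2\cdot2^{15k\lceil256\ln n\rceil}=n^{O(k)}.$$
Each call uses $2^{O(k)}n^{O(1)}$ operations and records at most $n+2^{128k}$ sets. Every call evaluates only the original functions, so numbers do not grow along the recursion. The list $\mathcal L$ of recorded sets has size $n^{O(k)}$.

**Removing the other sets.** We use the following observation:
$$\text{every nonempty }U\text{ contains an extreme set }X\text{ with }\mathbf f(X)\le\mathbf f(U).\tag{3}$$
To see this, take an inclusion-minimal nonempty $X\subseteq U$ with $\mathbf f(X)\le\mathbf f(U)$.

If $U$ is not extreme, the set $X$ in (3) is a proper subset of $U$ and belongs to $\mathcal L$. So a member $U$ of $\mathcal L$ is extreme exactly when no $X\in\mathcal L$ satisfies both $X\subsetneq U$ and $\mathbf f(X)\le\mathbf f(U)$. Comparing all pairs in $\mathcal L$ finishes the algorithm. ∎

## 6. Proofs of the corollaries

### Proof of Corollary 2

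If $U\in\mathcal I$, then the set $X$ in (3) also belongs to $\mathcal I$. So the minimal vectors over the nonempty members of $\mathcal I$ are exactly the minimal vectors over its extreme members. Theorem 1 lists those members.

A budget vector can be met if and only if some minimal vector meets it. Every coordinatewise nondecreasing function of $\mathbf f(U)$, including the maximum coordinate, attains its minimum at a minimal vector. For a hypergraph, each oracle call is a scan of the hyperedges. ∎

### Proof of Corollary 3

Distinct cuts may have equal costs, so we add objectives that distinguish them. Let $c$ be a positive integer cost function on $E=\{e_1,\dots,e_m\}$. Define nonnegative costs
$$c^{\pm}(e_j)=c(e_j)\pm2^{-j}.$$
For $F,F'\subseteq E$ we have
$$c^+(F')\le c^+(F),\quad c^-(F')\le c^-(F),\quad c(F')\ge c(F)\quad\Longrightarrow\quad F'=F.\tag{4}$$
Indeed, adding the first two inequalities and using the third gives $c(F')=c(F)$. The first two then force the sums of $2^{-j}$ over $F$ and $F'$ to agree, so $F'=F$.

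Let $\mathcal X$ be the family of extreme sets for the $k+2$ cut functions with costs $c_1,\dots,c_k,c^+,c^-$. Here $k=0$ is allowed. By Theorem 1, $|\mathcal X|\le n^{O(k+2)}$.

Suppose that $U$ minimizes $c(\delta(U))$ over the nonempty members of some downward-closed family of proper subsets, subject to some budgets on the $c_i$. By (3), there is a set $X\in\mathcal X$ with $X\subseteq U$ that is no more expensive than $U$ in any of the $k+2$ objectives. This set is feasible, so $c(\delta(X))\ge c(\delta(U))$. By (4), $\delta(X)=\delta(U)$.

Thus every such optimal cut belongs to $\{\delta(X):X\in\mathcal X\}$. This collection depends on neither the family nor the budgets. The three claims now follow.

1. Take $c=\sum_ic_i$. A Pareto-optimal cut $F$ minimizes $c$ subject to the budgets $b_i=c_i(F)$.
2. Take $c=c_k$.
3. Take $k=0$. Upper bounds on nonnegative vertex weights define a downward-closed family. ∎

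### Proof of Corollary 4

We follow the reduction of Zenklusen [17], which extends to hypergraphs as noted in [6]. We include it to show that the result is deterministic.

Let $c$ denote the capacities, $w$ the removal costs and $\beta$ the budget. For $Q\subseteq E$ put
$$\mathrm{val}(Q)=\min\{c(\delta(U)\setminus Q):\ \emptyset\ne U\subsetneq V,\ w(\delta(U)\cap Q)\le\beta\},$$
with value $\infty$ if no set is feasible. Corollary 2 with $k=2$ computes this value and a minimizer $U$. Removing $\delta(U)\cap Q$ respects the budget and leaves a cut of capacity $\mathrm{val}(Q)$. So it suffices to list polynomially many sets $Q$, one of which has small value.

Fix an optimal solution. It consists of a cut $F$ and a removed set $R\subseteq F$, with $w(R)\le\beta$ and $c(F\setminus R)=\mathrm{OPT}$.

**Unit removal costs.** Sort $E$ by nonincreasing capacity. We may assume that $R$ is an initial segment of $F$ in this order. Then $R=F\cap Q$ for some prefix $Q$ of $E$. Trying all prefixes gives the optimum.

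**General removal costs.** Put $q=\lceil1/\varepsilon\rceil$. First list $Q=E\setminus G$ for all $G\subseteq E$ with $|G|\le q$. This gives the optimum when $|F\setminus R|\le q$.

Next, for each $G$ with $|G|=q$, put $\gamma=\min_{e\in G}c(e)$. Let $E_1$ be the set of hyperedges outside $G$ with capacity above $\gamma$, and let $E_0=E\setminus(G\cup E_1)$. Sort $E_0$ by nonincreasing $c(e)/w(e)$, with hyperedges of zero removal cost first. List $Q=E_1\cup P$ for every prefix $P$ of this order.

Suppose $|F\setminus R|>q$, and let $G$ consist of $q$ hyperedges of largest capacity in $F\setminus R$. Then $\gamma\le\varepsilon\,\mathrm{OPT}$ and $F\cap E_1\subseteq R$.

Let $P$ be the longest prefix with $w(F\cap P)\le w(R\cap E_0)$. We claim that
$$c(F\cap P)\ge c(R\cap E_0)-\gamma .$$
This is clear if $P=E_0$. Otherwise, adding the next hyperedge to $F\cap P$ gives an initial segment of $F\cap E_0$ whose removal cost exceeds $w(R\cap E_0)$. Because the order is by ratio, this segment has capacity at least $c(R\cap E_0)$. The added hyperedge has capacity at most $\gamma$, which proves the claim.

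For $Q=E_1\cup P$ we obtain $w(F\cap Q)\le w(R)\le\beta$ and
$$c(F\setminus Q)\le\mathrm{OPT}+\gamma\le(1+\varepsilon)\,\mathrm{OPT}.$$
The list has $(m+1)^{O(q)}$ members. ∎

## 7. Two further remarks

**The exponent must grow linearly with $k$.** The following is a variant of the standard parallel-paths example (compare the lower bounds in [4, 12]). Let $k=2d$. Join two vertices $s,t$ by $d$ internally disjoint paths with $L$ edges each, so that $n=d(L-1)+2$. Give the $\ell$-th edge of path $j$ cost $\ell$ in objective $2j-1$, cost $L+1-\ell$ in objective $2j$, and cost $0$ in the others.

The $L^d$ cuts that use exactly one edge from each path have distinct cost vectors. Consider a cut whose cost vector is at most one of these. It uses at most one edge from each path. It uses at least one edge overall, so it separates $s$ from $t$ and hence uses exactly one edge from each path. The two objectives of each path then force it to be the same cut.

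So the Pareto front has at least $L^d\ge(n/k)^{k/2}$ vectors. By (3), there are at least that many extreme sets.

**Symmetry can be weakened.** Theorem 1 and Corollary 2 also hold when each $f_i$ is submodular and *posimodular*:
$$f_i(X)+f_i(Y)\ge f_i(X\setminus Y)+f_i(Y\setminus X)\qquad\text{for all }X,Y.$$
This class contains all symmetric submodular functions, all nondecreasing submodular functions, and their sums.

As in [14], add a new element $z$. Define $\hat f_i(X)=f_i(X)$ if $z\notin X$, and $\hat f_i(X)=f_i(V\setminus X)$ otherwise. Each $\hat f_i$ is symmetric. Its submodular inequality follows from posimodularity of $f_i$ when exactly one of the two sets contains $z$, and from submodularity of $f_i$ otherwise. The extreme sets of $\mathbf f$ are exactly the extreme sets of $\hat{\mathbf f}$ that avoid $z$.
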